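\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\cost}{cost}

\title[A short proof of the Fingerhut conjecture]{A short proof that the ellipses of a max-sum matching intersect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pair up an even number of points in the plane so that the total length of the resulting segments is maximal. Fingerhut conjectured, and Barabanshchikova and Polyanskii proved, that the filled ellipses of eccentricity $\sqrt3/2$ whose foci are the matched points have a common point. We give a short proof that uses only the law of cosines and elementary calculus. The key idea is to start from an edge seen at the widest angle and to work in logarithmic polar coordinates.
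\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{Tv} says that $(d+1)(r-1)+1$ points in $\mathbb R^d$ can always be split into $r$ groups whose convex hulls share a point. Several of its proofs~\cite{TV,Ro} minimize a function measuring how far the hulls are from intersecting, and then improve the partition by looking at it from the point of minimum. The same strategy applies when the groups are pairs and each segment is replaced by a larger convex set, such as the ball having this segment as a diameter~\cite{PPV}.

This note concerns ellipses. For a matching $\mathcal M$ of points in the plane, let $\cost(\mathcal M)$ be the sum of the Euclidean lengths of its edges. A perfect matching of the largest cost is called \emph{max-sum}. We allow several points to occupy the same position. Fingerhut~\cite{Ep} posed the following problem in 1995.

\begin{conjecture}\label{conj}
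For every max-sum matching $\mathcal M$ of an even set of points in the plane, there is a point $o$ such that
\[
   \|a-o\|+\|b-o\|\le \frac{2}{\sqrt3}\,\|a-b\| \qquad\text{for all } ab\in\mathcal M .
\]
\end{conjecture}

The vertices of an equilateral triangle, each taken twice, show that the constant cannot be lowered. Fekete and Meijer~\cite{FM} proved the inequality summed over all edges. The conjecture itself was obtained with the constant $5/2$ by Eppstein~\cite{Ep}, with $\sqrt2$ by Bereg et al.~\cite{Be}, and in full by Barabanshchikova and Polyanskii~\cite{BP}.

\begin{theorem}[Barabanshchikova and Polyanskii]\label{main}
Conjecture~\ref{conj} holds.
\end{theorem}

The proof in~\cite{BP} reduces the problem to a two-colored graph on at most six vertices. It treats the graphs having a vertex with no edge of the second color by an analysis of angles, classifies the other graphs, and excludes the one exceptional graph by a separate geometric argument. P\'erez-Lantero and Seara~\cite{PS} simplified this scheme for red-blue matchings, where the constant is $\sqrt2$.

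A second proof, the simplest previous one we are aware of, can be assembled from two known results. First, one can assign radii $r_x\ge0$ to the points so that $r_x+r_y\ge\|x-y\|$ for all $x,y$, with equality on the edges of $\mathcal M$. This follows from work of Tamir and Mitchell~\cite{TM}, and Carrus, Johnston, Pirahmad, and Polyanskii~\cite[Lemma~5]{CJPP} recently gave a direct proof, valid in any normed plane. Second, pairwise intersecting disks acquire a common point when their radii are multiplied by $2/\sqrt3$; see~\cite{BMS} and also~\cite{Gr}. This route needs an optimization over the radii, Hall's theorem or linear programming duality, a parity argument for pairs of odd closed polygons, and finally the theorem on disks.

Our goal is a proof of Theorem~\ref{main} that needs none of these tools and no classification of graphs. We borrow the starting point from~\cite{BP}: the function to be minimized, the condition on bisectors at its minimum (Claim~\ref{gap}), and the exchange of edges (Observation~\ref{exchange}). The new idea is to take an extremal edge seen at the widest angle, together with the two extremal edges flanking the opposite direction. These three edges yield a longer matching directly. We also need a statement about two edges (Lemma~\ref{cross}), a counterpart of the last step in~\cite{BP}. In logarithmic polar coordinates it becomes the classical fact that two diameters of a planar set intersect, familiar from the problem of Hopf and Pannwitz~\cite{HP}. Everything we use is proved below.

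Section~\ref{aux} contains the notation and two observations. We prove Theorem~\ref{main} in Subsection~\ref{proof}, postponing the proof of Lemma~\ref{cross} to Subsection~\ref{crossproof}.

\section{Auxiliary notation and facts}\label{aux}

\subsection{Far and tight pairs}
Fix a number $\lambda>2/\sqrt3$. We call a pair $xy$ of non-zero points
\[
  \text{\emph{far}\ \ if\ \ } \|x\|+\|y\|<\lambda\|x-y\|,
  \qquad
  \text{\emph{tight}\ \ if\ \ } \|x\|+\|y\|=\lambda\|x-y\| .
\]
Thus the origin lies inside, respectively on, the ellipse with foci $x,y$ and eccentricity $1/\lambda$.

\begin{observation}\label{exchange}
Let $\mathcal N$ and $\mathcal N'$ be perfect matchings of the same non-empty set. If all edges of $\mathcal N$ are tight and all edges of $\mathcal N'$ are far, then $\cost(\mathcal N')>\cost(\mathcal N)$.
\end{observation}

\begin{proof}
The sum of the norms of all the points equals $\lambda\cost(\mathcal N)$ and is less than $\lambda\cost(\mathcal N')$.
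\end{proof}

\subsection{Logarithmic polar coordinates}
For a non-zero point $x$ with a chosen polar angle $\theta_x\in\mathbb R$, write $\hat x=(\ln\|x\|,\theta_x)$. Put
\[
   \kappa=\sqrt{1-\lambda^{-2}}>\frac12
   \qquad\text{and}\qquad
   \Phi(s,t)=\cos\frac t2-\kappa\cosh\frac s2 .
\]

\begin{observation}\label{polar}
Let $|\theta_y-\theta_x|\le4\pi/3$. Then $xy$ is far if and only if $\Phi(\hat y-\hat x)<0$, and tight if and only if $\Phi(\hat y-\hat x)=0$. In particular,
\begin{equation}\label{angle}
   \text{if\ \ } 2\pi/3\le|\theta_y-\theta_x|\le4\pi/3, \text{\ \ then $xy$ is far.}
\end{equation}
\end{observation}

\begin{proof}
Let $(s,t)=\hat y-\hat x$. We have $(\|x\|+\|y\|)^2=4\|x\|\|y\|\cosh^2(s/2)$, and the law of cosines gives $\|x-y\|^2=(\|x\|+\|y\|)^2-4\|x\|\|y\|\cos^2(t/2)$. Hence
\[
   \frac{(\|x\|+\|y\|)^2}{\lambda^2}-\|x-y\|^2
   =4\|x\|\|y\|\Big(\cos\frac t2+\kappa\cosh\frac s2\Big)\,\Phi(s,t).
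\]
The factor in front of $\Phi(s,t)$ is positive, as $\cos(t/2)\ge-1/2>-\kappa$. If also $|t|\ge2\pi/3$, then $\cos(t/2)\le1/2<\kappa$, so $\Phi(s,t)<0$.
\end{proof}

\section{Intersecting ellipses}

\subsection{Angular notation}
By~\eqref{angle}, a tight pair $ab$ is seen from the origin at an angle less than $2\pi/3$. We always order its points and choose their polar angles so that
\[
   0\le\theta_b-\theta_a<2\pi/3 .
\]
We call $\theta_b-\theta_a$ the \emph{width} of $ab$ and $m_{ab}=(\theta_a+\theta_b)/2$ its \emph{direction}. The direction is a polar angle of the \emph{bisector} $a/\|a\|+b/\|b\|$. We are free to shift $\theta_a$, $\theta_b$, and $m_{ab}$ by a common multiple of $2\pi$.

\subsection{Proof of Theorem~\ref{main}}\label{proof}
If $a=b$ for some $ab\in\mathcal M$, then $o=a$ works. Indeed, for any other edge $cd$, replacing $ab,cd$ by $ac,bd$ does not increase the cost, so $\|c-a\|+\|d-a\|\le\|c-d\|$. Thus we assume that all edges have positive length. The function
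\[
   h(z)=\max_{ab\in\mathcal M}\frac{\|a-z\|+\|b-z\|}{\|a-b\|}
\]
is continuous and tends to infinity with $\|z\|$, so it has a minimum value $\lambda$. Place the origin $o$ at a point of minimum, and suppose for a contradiction that $\lambda>2/\sqrt3$.

Let $\mathcal T$ be the set of edges of $\mathcal M$ whose ratio at $o$ equals $\lambda$. Their endpoints differ from $o$, because the ratio at an endpoint is $1$. So these edges are tight. Since $\mathcal M$ is max-sum, Observation~\ref{exchange} shows that
\begin{equation}\label{norematch}
   \text{the endpoints of two or three edges of $\mathcal T$ cannot be rematched into far pairs.}
\end{equation}

\begin{claim}\label{gap}
The bisectors of the edges of $\mathcal T$ do not fit in an angle of size less than $\pi$.
\end{claim}

\begin{proof}
Otherwise some vector $v$ makes an acute angle with all of them. For $ab\in\mathcal T$, the gradient of $\|a-z\|+\|b-z\|$ at $o$ is minus the bisector of $ab$. So a small step from $o$ along $v$ decreases the ratios of all edges of $\mathcal T$ and keeps the other ratios below $\lambda$. This contradicts the minimality of $\lambda$.
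\end{proof}

\begin{claim}\label{two}
If $ab,cd\in\mathcal T$ and $m_{cd}-m_{ab}\le\pi$, then $\min\{\theta_c-\theta_a,\ \theta_d-\theta_b\}<2\pi/3$.
\end{claim}

\begin{proof}
The two differences add up to at most $2\pi$. If both are at least $2\pi/3$, then both are at most $4\pi/3$, and the two edges are distinct. By~\eqref{angle}, the pairs $ac$ and $bd$ are far, contrary to~\eqref{norematch}.
\end{proof}

The following lemma is proved in Subsection~\ref{crossproof}.

\begin{lemma}\label{cross}
Let $ab$ and $cd$ be tight pairs with $\theta_a\le\theta_b<\theta_c\le\theta_d\le\theta_a+4\pi/3$. Then at least one of the pairs $ac$, $ad$, $bc$, $bd$ is far.
\end{lemma}

Let $pq$ be an edge of $\mathcal T$ of the largest width, and rotate the plane so that its direction is~$\pi$. Since the width is less than $2\pi/3$, the points $p$ and $q$ have polar angles $2\pi/3+\varepsilon$ and $-(2\pi/3+\varepsilon)$, respectively, for some $\varepsilon>0$.

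Let $ab$ be an edge of $\mathcal T$ with the largest direction in $[-\pi,0]$, and let $cd$ be one with the smallest direction in $[0,\pi]$; see Figure~\ref{fig}. They exist because $pq$ is a candidate for both.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \coordinate (o) at (0,0);
  \coordinate (p) at (140:2.4);
  \coordinate (q) at (-140:2.4);
  \coordinate (a) at (-75:2.3);
  \coordinate (b) at (-30:1.2);
  \coordinate (c) at (30:1.2);
  \coordinate (d) at (70:2.3);
  \draw[gray,->] (o) -- (2.8,0) node[right] {$\theta=0$};
  \draw[very thick] (p) -- (q) (a) -- (b) (c) -- (d);
  \draw[dashed] (a) -- (d) (p) -- (b) (q) -- (c);
  \foreach \v in {o,p,q,a,b,c,d} \fill (\v) circle (1.6pt);
  \node[below=3pt] at (o) {$o$};
  \node[left] at (p) {$p$};
  \node[left] at (q) {$q$};
  \node[below] at (a) {$a$};
  \node[right] at (b) {$b$};
  \node[right] at (c) {$c$};
  \node[above] at (d) {$d$};
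\end{tikzpicture}
\caption{A sketch of the three edges (solid) and the far pairs that replace them (dashed) when $x=b$ and $y=c$.}
\label{fig}
\end{figure}

Apply Claim~\ref{two} to $cd$ and $pq$, with $m_{pq}=\pi$. As $pq$ is at least as wide as $cd$, we have $\theta_p-\theta_c\le\theta_q-\theta_d$. Hence $\theta_p-\theta_c<2\pi/3$, that is, $\theta_c>\varepsilon$. The mirror argument gives $\theta_b<-\varepsilon$. Thus
\begin{equation}\label{order}
   \theta_a\le\theta_b<-\varepsilon<\varepsilon<\theta_c\le\theta_d .
\end{equation}

No edge of $\mathcal T$ has its direction strictly between $m_{ab}$ and $m_{cd}$, so $m_{cd}-m_{ab}\le\pi$ by Claim~\ref{gap}. Together with~\eqref{order}, this gives $-\pi<m_{ab}<0<m_{cd}<\pi$, so the edges $ab$, $cd$, $pq$ are distinct. By Claim~\ref{two}, one of $\theta_c-\theta_a$ and $\theta_d-\theta_b$ is less than $2\pi/3$. Adding the width of $cd$ or of $ab$, respectively, we get
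\begin{equation}\label{span}
   \theta_d-\theta_a<4\pi/3 .
\end{equation}

Now Lemma~\ref{cross} provides a far pair $x'y'$ with $x'\in\{a,b\}$ and $y'\in\{c,d\}$. Let $x$ and $y$ be the other endpoints of $ab$ and $cd$, respectively. By~\eqref{norematch}, the pair $xy$ is not far, so~\eqref{angle} and~\eqref{span} give $\theta_y-\theta_x<2\pi/3$. In view of~\eqref{order}, both $\theta_y$ and $-\theta_x$ lie in the interval $(\varepsilon,\,2\pi/3-\varepsilon)$. Therefore the angle $\theta_y+(2\pi/3+\varepsilon)$ from $q$ to $y$ and the angle $(2\pi/3+\varepsilon)-\theta_x$ from $x$ to $p$ both lie between $2\pi/3$ and $4\pi/3$. By~\eqref{angle}, the pairs $qy$ and $px$ are far.

So the endpoints of $ab$, $cd$, $pq$ can be rematched into the far pairs $x'y'$, $px$, $qy$. This contradicts~\eqref{norematch} and proves the theorem. \hfill$\square$

\subsection{Proof of Lemma~\ref{cross}}\label{crossproof}
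Suppose that none of the four pairs is far. By Observation~\ref{polar}, the difference of any two of the points $\hat a,\hat b,\hat c,\hat d$ lies in the centrally symmetric set
\[
   K=\{(s,t): |t|\le\pi,\ \Phi(s,t)\ge0\},
\]
and $\Phi(\hat b-\hat a)=\Phi(\hat d-\hat c)=0$. In other words, $\hat a\hat b$ and $\hat c\hat d$ are diameters of this four-point set in the norm with unit ball $K$.

On the strip $|t|\le\pi$ the function $\Phi$ is strictly concave, so its graph lies strictly below the tangent plane at $\hat b-\hat a$, except at the point of tangency. Hence the linear function $f(z)=-\langle\nabla\Phi(\hat b-\hat a),z\rangle$ satisfies
\[
   f(z)<f(\hat b-\hat a)\qquad\text{for all } z\in K\setminus\{\hat b-\hat a\}.
\]
For $y\in\{c,d\}$, the point $\hat y$ differs from $\hat a$ and $\hat b$, so we may substitute $z=\hat b-\hat y$ and $z=\hat y-\hat a$. This gives the first pair of inequalities below. The same argument for $\hat d-\hat c$ gives a linear function $g$ satisfying the second pair:
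\[
   f(\hat a)<f(\hat y)<f(\hat b)\ \ \text{for } y\in\{c,d\},
   \qquad
   g(\hat c)<g(\hat x)<g(\hat d)\ \ \text{for } x\in\{a,b\}.
\]
Consequently, on the vectors
\[
   \hat d-\hat a,\qquad \hat d-\hat b,\qquad \hat c-\hat a,\qquad \hat c-\hat b
\]
the pair $(f,g)$ has the signs $(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$, respectively. In particular, $f$ and $g$ are linearly independent, so the second coordinate $t$ can be written as $\mu f+\nu g$. On one of the four vectors both $\mu f$ and $\nu g$ are non-positive. But all four have a positive second coordinate, since $\theta_a\le\theta_b<\theta_c\le\theta_d$. This contradiction proves the lemma. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BP}
P.~Barabanshchikova and A.~Polyanskii,
\emph{Intersecting ellipses induced by a max-sum matching},
arXiv:2212.14200.

\bibitem{Be}
S.~Bereg, O.~P.~Chac\'on-Rivera, D.~Flores-Pe\~naloza, C.~Huemer, P.~P\'erez-Lantero, and C.~Seara,
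\emph{On maximum-sum matchings of points},
J. Global Optim. \textbf{85} (2023), 111--128.

\bibitem{BMS}
A.~Biniaz, A.~Maheshwari, and M.~Smid,
\emph{Euclidean maximum matchings in the plane---local to global},
arXiv:2405.20424.

\bibitem{CJPP}
P.~Carrus, G.~Johnston, O.~Pirahmad, and A.~Polyanskii,
\emph{Max-sum matchings and intersecting homothets in the plane},
arXiv:2612.49330.

\bibitem{Ep}
D.~Eppstein,
\emph{Geometry Junkyard. Centers of maximum matchings} (1995),
\url{https://www.ics.uci.edu/~eppstein/junkyard/maxmatch.html}.

\bibitem{FM}
S.~P.~Fekete and H.~Meijer,
\emph{On minimum stars and maximum matchings},
Discrete Comput. Geom. \textbf{23} (2000), 389--407.

\bibitem{Gr}
B.~Gr\"unbaum,
\emph{On some covering and intersection properties in Minkowski spaces},
Pacific J. Math. \textbf{9} (1959), 487--494.

\bibitem{HP}
H.~Hopf and E.~Pannwitz,
\emph{Aufgabe Nr.~167},
Jahresber. Deutsch. Math.-Verein. \textbf{43} (1934), 114.

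\bibitem{PS}
P.~P\'erez-Lantero and C.~Seara,
\emph{Center of maximum-sum matchings of bichromatic points},
arXiv:2301.06649.

\bibitem{PPV}
O.~Pirahmad, A.~Polyanskii, and A.~Vasilevskii,
\emph{Intersecting diametral balls induced by a geometric graph},
arXiv:2108.09795.

\bibitem{Ro}
J.-P.~Roudneff,
\emph{Partitions of points into simplices with $k$-dimensional intersection. Part~I: the conic Tverberg's theorem},
European J. Combin. \textbf{22} (2001), 733--743.

\bibitem{TM}
A.~Tamir and J.~S.~B.~Mitchell,
\emph{A maximum $b$-matching problem arising from median location models with application to the roommates problem},
Math. Programming \textbf{80} (1998), 171--194.

\bibitem{Tv}
H.~Tverberg,
\emph{A generalization of Radon's theorem},
J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{TV}
H.~Tverberg and S.~Vre\'cica,
\emph{On generalizations of Radon's theorem and the ham sandwich theorem},
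European J. Combin. \textbf{14} (1993), 259--264.

\end{thebibliography}

\end{document}
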